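\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{teoA}{Theorem \ref{structure}}
\newtheorem*{teoB}{Theorem \ref{main}}
\newtheorem*{teoC}{Theorem \ref{every}}
\theoremstyle{remark}
\newtheorem{es}[prop]{Example}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mg}{\overline{\mathcal{M}}_g}

\title{Pencils on K3 surfaces and the tangent bundle of $\Mg$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(S,L)$ be a polarized K3 surface of genus $g$ and $\Psi_f:\PP^1\to\Mg$ the modular morphism of a pencil in $|L|$. For a general pencil on a general surface we determine the splitting type of $\Psi_f^*T_{\Mg}$, for every $g\geq2$ and every divisibility of $L$. Its positive part is always balanced. The case of primitive $L$ and $g\geq7$ is a theorem of Benzo. For $g\geq38$ we show that Benzo's formula holds for a general pencil on \emph{every} polarized K3 surface, apart from one class of hyperelliptic surfaces, which contains counterexamples of arbitrarily large genus.
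\end{abstract}

\section{Introduction}

The deformations of a rational curve $h:\PP^1\to N$ on a smooth variety or stack are governed by the decomposition $h^*T_N\cong\bigoplus\OO(a_i)$, its \emph{splitting type}. The $a_i$ measure how large a locus the curve sweeps out and through how many general points it can be made to pass. A bundle on $\PP^1$ is called \emph{balanced} if the $a_i$ differ by at most one.

Pencils on K3 surfaces give rational curves on the moduli stack $\Mg$ in every genus. Let $S$ be a complex K3 surface and $L$ an ample, globally generated line bundle with $L^2=2g-2$. The largest integer $m$ dividing $L$ in $\mathrm{Pic}(S)$ is the \emph{index} of $L$. A pencil $V\subset H^0(L)$ defines a fibration $f:X\to\PP^1$ and a sheaf
$$\TT_V=Ext^1_f(\Omega^1_{X/\PP^1},\OO_X),$$
which is $\Psi_f^*T_{\Mg}$ when the fibres are stable. Put
$$M=H^1(T_S(-L)),\qquad a=\dim M,\qquad b=h^2(T_S(-L))=a+2g-22.$$
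We call $V$ \emph{standard} if
\begin{equation}\label{std}
\TT_V\cong\OO(2)\oplus\OO(1)^{\oplus g-1+a}\oplus\OO^{\oplus19-2a}\oplus\OO(-1)^{\oplus b}.
\end{equation}
Benzo's theorem (\cite{Be}, Theorems 5.13 and 6.2) says that $V$ is standard if $g\geq7$, $m=1$, and both $(S,L)$ and $V$ are general. We study what happens without each of these assumptions.

The first statement needs none of them. Let $r$ be the rank of the multiplication map $\mu_V:V\otimes M\to H^1(T_S)$. Call a coherent sheaf on $\PP^1$ \emph{positive} if it is the sum of an ample bundle and a torsion sheaf.

\begin{teoA}
For every $(S,L)$ and every pencil $V$ one has
$$\TT_V\cong\TT_V^+\oplus\OO^{\oplus19-r}\oplus\OO(-1)^{\oplus b},$$
with $\TT_V^+$ positive of rank $g+r-a$ and degree $g+1+a$. The pencil is standard if and only if $\mu_V$ is injective.
\end{teoA}

The main result settles the general case in every genus and index.

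\begin{teoB}
Let $(S,L)$ be general of genus $g\geq2$ and index $m\geq1$, and let $V$ be a general pencil. Then $r=\min(2a,19)$ and $\TT_V^+$ is a balanced bundle. Explicitly, $V$ is standard except in the following eight cases:
$$\begin{array}{c|l}
(g,m)&\Psi_f^*T_{\Mg}\\ \hline
(2,1)&\OO(7)^{\oplus3}\\
(3,1)&\OO(4)^{\oplus2}\oplus\OO(3)^{\oplus4}\\
(4,1)&\OO(3)\oplus\OO(2)^{\oplus8}\\
(5,1)&\OO(2)^{\oplus6}\oplus\OO(1)^{\oplus6}\\
(6,1)&\OO(2)^{\oplus2}\oplus\OO(1)^{\oplus13}\\
(5,2)&\OO(3)^{\oplus3}\oplus\OO(2)^{\oplus6}\oplus\OO(-1)^{\oplus3}\\
(9,2)&\OO(2)^{\oplus2}\oplus\OO(1)^{\oplus16}\oplus\OO(-1)^{\oplus6}\\
(10,3)&\OO(2)^{\oplus2}\oplus\OO(1)^{\oplus17}\oplus\OO(-1)^{\oplus8}
\end{array}$$
\end{teoB}

In large genus the surface need not be general.

\begin{teoC}
Let $(S,L)$ be any polarized K3 surface of genus $g\geq38$. Then a general pencil is standard, unless $S$ has an elliptic pencil $|E|$ with $L\cdot E=2$ and eight fibres of Kodaira type $III$.
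\end{teoC}

The exception cannot be dropped in any odd genus $g\geq39$ (Example \ref{exception}). As for the generality of the pencil, on a very general primitively polarized surface of genus $g\geq7$ \emph{all} pencils are standard if and only if $g\geq11$ (Proposition \ref{allpencils}). We do not determine the splitting type on every special surface of genus $g\leq37$. In particular we do not know whether the general pencil is standard whenever the curves in $|L|$ have Clifford index at least $3$.

The role of $M$ in the moduli theory of curves on K3 surfaces was pointed out by Beauville \cite{B}. Multiplication on $M$ by a single section controls the ramification of $|L|\dashrightarrow\mathcal{M}_g$, which is studied in \cite{DH} and \cite{FG}. Totaro \cite{To} proved that $M=0$ in many cases, and then Theorem \ref{structure} applies at once. The new content of Theorem \ref{every} concerns the hyperelliptic, trigonal and tetragonal surfaces. There we combine Totaro's description of $M$ with Reider's method.

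Our proofs are independent of \cite{Be}. This matters for $g=7,8,9,10,12$. In Lemma 5.9 of the arXiv version of \cite{Be}, a second summand of degree at least $2$ is excluded by means of the vanishing of $H^1(T_S(-2L))$. Example \ref{exception} shows that this vanishing alone is not enough. Proposition \ref{gauss} supplies the additional argument.

Section 2 fixes the notation and Section 3 proves Theorem \ref{structure}. Section 4 constructs the special surfaces from which Theorem \ref{main} is deduced in Section 5. Section 6 treats arbitrary surfaces and pencils, and Section 7 gives an application to curves with general moduli.

\section{Background material}

\subsection{Polarized K3 surfaces}

We work over $\CC$. A \emph{polarized K3 surface} is a pair $(S,L)$ as above. Those of genus $g$ and index $m$ exist when $m^2$ divides $g-1$, and they form an irreducible family (see \cite{Hu}, Chapter 6). One has $h^0(T_S)=h^2(T_S)=0$, $h^1(T_S)=20$ and $\chi(T_S(-L))=2g-22$.

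For smooth $C\in|L|$, the kernel and cokernel of the differential of the map $(S,C)\mapsto[C]\in\mathcal{M}_g$ are $M$ and $H^2(T_S(-L))$ (\cite{B}, Section 5). So for general $(S,L)$ the number $a$ is the dimension of the general fibre of this map, and $b$ is the codimension of its image. These numbers are known. See \cite{MM,M1,M2,CU} for $m=1$ and \cite{CLM,CD,Kn} for $m\geq2$.

\begin{teo}\label{values}
Let $(S,L)$ be general. If $m=1$, then $a=22-2g$ for $g\leq9$, $a=3$ for $g=10$, $a=1$ for $g=12$, and $a=0$ otherwise. If $m\geq2$, then $a=0$ outside the following table:
$$\begin{array}{c|ccccc|ccc|cc|c|c}
m&2&2&2&2&2&3&3&3&4&4&5&6\\
g&5&9&13&17&21&10&19&28&17&33&26&37\\ \hline
a&15&10&6&3&1&10&4&1&6&1&3&1
\end{array}$$
\end{teo}

Thus $2a>19$ exactly in the eight cases listed in the introduction. For special surfaces we use the following.

\begin{teo}[\cite{To}, Theorems 3.2 and 5.1]\label{totaro}
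One has $M=0$ if $\mathrm{Pic}(S)=\mathbb{Z}L$ and $g=11$ or $g\geq13$. One also has $M=0$ if $g\geq38$ and $S$ has no elliptic pencil $|E|$ with $L\cdot E\leq4$.
\end{teo}

\subsection{Pencils and fibrations}

A \emph{pencil} is a two-dimensional subspace $V=\langle s,t\rangle\subset H^0(L)$ whose base scheme $Z$ is finite. Its members are the fibres of $f:X\to\PP^1$, where $X\subset S\times\PP^1$ is the incidence divisor, of class $L\boxtimes\OO(1)$. Nodal members are stable, because their dualizing sheaf is the restriction of $L$. If all members are nodal, then $\TT_V\cong\Psi_f^*T_{\Mg}$ is locally free.

This is so for a general pencil on a general surface. Indeed $L$ is then very ample and $V$ is a Lefschetz pencil, except for $(g,m)=(2,1),(5,2)$. In those cases $S$ is a double plane and $V$ is the pull-back of a general pencil of lines or conics, whose members are again nodal.

A sheaf $\mathcal{G}$ on $\PP^1$ is positive if and only if $\mathrm{Hom}(\mathcal{G},\OO)=0$. Quotients and extensions of positive sheaves are positive, and $\mathrm{Ext}^1(\OO(j),\mathcal{G})=0$ for $\mathcal{G}$ positive and $j\leq2$. We also recall that a vector field on a reduced curve lifts to the normalization, where it vanishes over the singular points.

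\section{The splitting type of an arbitrary pencil}

Write $VM$ for the image of $\mu_V$. Multiplication by the equation of $X$ gives a map on $\PP^1$,
$$\nu:M\otimes\OO(-1)\to VM\otimes\OO.$$
Its cokernel $\QQ$ is positive, since a functional on $VM$ that kills $uM$ for all $u\in V$ is zero. The kernel of $\nu$ on the fibre at a member $C$ is $H^0(T_S|_C)$.

\begin{teo}\label{structure}
For every $(S,L)$ and every pencil $V$ one has $r\leq19$ and
$$\TT_V\cong\TT_V^+\oplus\OO^{\oplus19-r}\oplus\OO(-1)^{\oplus b},$$
with $\TT_V^+$ positive of rank $g+r-a$ and degree $g+1+a$. There is an exact sequence
\begin{equation}\label{plus}
0\to\ker\nu\to\OO(2)\oplus\OO(1)^{\oplus g-1}\to\TT_V^+\to\QQ\to0.
\end{equation}
The pencil is standard if and only if $\mu_V$ is injective.
\end{teo}

\begin{proof}
Let $\mathcal{N}=\OO_X(X)$. The general fibre of $f$ is reduced, so the conormal sequence is a resolution of $\Omega^1_{X/\PP^1}$. Its dual is the complex $T_S|_X\to\mathcal{N}$. The general fibre is connected, of arithmetic genus $g\geq2$, and has no rational component because $S$ is not uniruled. Hence it has no vector fields, and we get an exact sequence
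\begin{equation}\label{les}
0\to f_*(T_S|_X)\to f_*\mathcal{N}\to\TT_V\to R^1f_*(T_S|_X)\xrightarrow{\gamma}R^1f_*\mathcal{N}.
\end{equation}
From $0\to\OO\to L\boxtimes\OO(1)\to\mathcal{N}\to0$ we obtain
$$f_*\mathcal{N}\cong\OO(2)\oplus\OO(1)^{\oplus g-1},\qquad R^1f_*\mathcal{N}\cong H^2(\OO_S)\otimes\OO.$$
From $0\to T_S(-L)\boxtimes\OO(-1)\to T_S\boxtimes\OO\to T_S|_X\to0$ we obtain $f_*(T_S|_X)=\ker\nu$ and an exact sequence
$$0\to\QQ\oplus\OO^{\oplus20-r}\to R^1f_*(T_S|_X)\to\OO(-1)^{\oplus b}\to0,$$
which splits.

The composite of $H^1(T_S)\otimes\OO\to R^1f_*(T_S|_X)$ with $\gamma$ is, up to sign, the cup product with $c_1(L)$, so it is nonzero. Since $\gamma$ vanishes on $\QQ$, it maps $\OO^{\oplus20-r}$ onto $\OO$. Therefore
$$\ker\gamma\cong\QQ\oplus\OO^{\oplus19-r}\oplus\OO(-1)^{\oplus b}.$$
Let $\TT_V^+\subset\TT_V$ be the inverse image of $\QQ$. Then (\ref{les}) gives (\ref{plus}), so $\TT_V^+$ is positive, and hence a direct summand. Its rank and degree follow from (\ref{plus}) and the definition of $\nu$.

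If $\mu_V$ is injective, then $\ker\nu=0$ and $\QQ\cong\OO(1)^{\oplus a}$, so (\ref{plus}) splits and $V$ is standard. Conversely, if $V$ is standard, counting trivial summands gives $r=2a$.
\end{proof}

\begin{lem}\label{koszul}
One has $\dim\ker\mu_V=h^1(\II_Z\otimes\Omega^1_S(2L))$. In particular this dimension is upper semicontinuous in $(S,L,V)$. If the restriction map
\begin{equation}\label{res}
H^0(\Omega^1_S(2L))\to H^0(\Omega^1_S(2L)|_Z)
\end{equation}
is surjective, then $\ker\mu_V=\{s\otimes t\epsilon-t\otimes s\epsilon:\epsilon\in H^1(T_S(-2L))\}$.
\end{lem}

\begin{proof}
The Koszul resolution of $\II_Z$ gives
$$H^1(\Omega^1_S)\to H^1(\Omega^1_S(L))^{\oplus2}\to H^1(\II_Z\otimes\Omega^1_S(2L))\to0,$$
and the first map is Serre dual to $\mu_V$. If (\ref{res}) is surjective, the last group has dimension $h^1(\Omega^1_S(2L))=h^1(T_S(-2L))$. The displayed tensors lie in $\ker\mu_V$. They form a space of that dimension, because $H^0(\II_Z\otimes T_S)=0$.
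\end{proof}

\section{Double covers of del Pezzo surfaces}

In this section $Y$ is a del Pezzo surface of degree $d\geq5$ and $A=-K_Y$. Let $\pi:S\to Y$ be the double cover branched along a general curve in $|2A|$, and put $L=\pi^*A$. Then $(S,L)$ is a polarized K3 surface of genus $d+1$. It lies in the total space $W$ of $A$. Quadric sections of this kind also occur in Knutsen's list \cite{Kn} of surfaces with $H^1(T_S(-2L))\neq0$.

For a line bundle $B$ on a smooth variety, the Gaussian map $\wedge^2H^0(B)\to H^0(\Omega^1(2B))$ sends $u\wedge v$ to $u\,dv-v\,du$. The next lemma is well known.

\begin{lem}\label{elliptic}
The Gaussian map of a line bundle $B$ of degree at least $5$ on an elliptic curve is surjective.
\end{lem}

\begin{proof}
Let $P$ have degree $2$, with basis of sections $x,y$ and ramification divisor $R_P$. For $u\in H^0(B-P)$ the image of $ux\wedge uy$ is $u^2(x\,dy-y\,dx)$. As $\deg(B-P)\geq3$, the squares $u^2$ span $H^0(2B-2P)$. So the image contains $H^0(\omega(2B-R_P))$. Two such subspaces with $R_P\cap R_{P'}=\emptyset$ span $H^0(\omega(2B))$, because $\deg(2B-R_P-R_{P'})>0$.
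\end{proof}

\begin{prop}\label{gauss}
For a general pencil in $|L|$, the Gaussian map induces a surjection $\wedge^2H^0(L)\to H^0(\Omega^1_S(2L)|_Z)$.
\end{prop}

\begin{proof}
The condition is open, so one example suffices. Let $t\in H^0(Y,A)$ define a general elliptic curve $\Gamma$, with nonzero regular form $\omega$, and put $H=H^0(A|_\Gamma)$. Let $s$ be the tautological section on $W$. For general $l,l'\in H^0(A)$ and $q\in H^0(2A)$ take
$$S=\{s^2+ls+l't+q=0\}\subset W,\qquad V=\langle s,t\rangle.$$
Then $Z$ consists of the $2d$ zeros of $q$ on $\Gamma$. At these points $ds,dt$ form a basis of $\Omega^1_S(L)$, and $dq=-l\,ds-l'dt$.

The elements $u\wedge s$ and $u\wedge t$ give $H\,ds\oplus H\,dt$. It remains to generate $N^{\oplus2}$, where $N=H^0(A|_Z)/H$. The space $N$ is dual to $H$ by $\langle x,u\rangle=\sum_{p\in Z}\mathrm{Res}_p(xu\,\omega/q)$.

An element of $\wedge^2H^0(Y,A)$ gives a form $\beta\in H^0(\Omega^1_Y(2A))$. Along $Z$ write $\beta=\phi\,dq+\psi\,dt$, so that $\phi(p)=\mathrm{Res}_p(\beta|_\Gamma/q)$. The class of $-\pi^*\beta$ in $N^{\oplus2}$ is $(l\phi,\,l'\phi-\psi)$. By Lemma \ref{elliptic} we can choose such forms $\beta_0,\dots,\beta_{2d-1}$, independent of $l,l'$, with two properties. The form $\beta_0$ restricts to $q\omega$ on $\Gamma$, so $\phi_0=0$. The functions $\phi_1,\dots,\phi_{2d-1}$ are a basis of the functions on $Z$ with sum zero.

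The class of $\psi_0$ in $N$ is nonzero. Otherwise $\psi_0=u|_Z$ with $u\in H$, and $(\beta_0-u\,dt)/q$ is a section of $\Omega^1_Y|_\Gamma$ lifting $\omega$. The normal sequence of $\Gamma$ would split, and the Kodaira--Spencer map of $|A|$ would vanish at its general member. This is impossible, since $|A|$ contains nodal curves.

Replace $(l,l')$ by $(cl,cl')$ and let $c\to\infty$. We are reduced to showing that $(0,\psi_0)$ and the pairs $(l\phi_i,l'\phi_i)$ span $N^{\oplus2}$. Suppose that $(u,u')\in H^{\oplus2}$ annihilates them. Then the residues of $(lu+l'u')\omega/q$ are all equal. They sum to zero, so they vanish, and $lu+l'u'\in\CC q$ on $\Gamma$. By the base point free pencil trick, $lH+l'H$ is a hyperplane in $H^0(2A|_\Gamma)$, and by generality it does not contain $q$. Hence $(u,u')$ is a multiple of $(l',-l)$. Since $\langle\psi_0,l\rangle\neq0$ for general $l$, this multiple is zero.
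\end{proof}

Call a class on $Y$ \emph{elementary} if it is the class of a smooth rational curve of self-intersection $0$ or $1$. Such classes are base point free, and every $Y$ has one. On $\PP^2$, $\FF_0$ and $\FF_1$ every nef class is a sum of elementary classes.

\begin{lem}\label{epsilon}
The space $H^1(T_S(-2L))$ is spanned by one class $\epsilon$. If $D\subset S$ is the inverse image of a general curve in an elementary class, the map $H^0(L)\to H^1(T_S(-L)|_D)$, $u\mapsto u\epsilon|_D$, has rank at least $2$.
\end{lem}

\begin{proof}
There are exact sequences
$$0\to T_S\to T_W|_S\to L^{\otimes2}\to0,\qquad0\to L\to T_W|_S\to\pi^*T_Y\to0.$$
Let $\epsilon$ be the class of the first. Since $T_Y\cong\Omega^1_Y(A)$ and $\pi_*\OO_S=\OO_Y\oplus\OO_Y(-A)$, the space $H^1(\pi^*T_Y(-2L))$ is dual to $H^1(T_Y)\oplus H^1(T_Y(A))$. The first summand vanishes because $d\geq5$. Then so does the second, because for smooth $\Gamma\in|A|$ the bundle $T_Y(A)|_\Gamma$ is an extension of line bundles of positive degree. Hence $H^1(T_W|_S(-2L))=0$, and $\epsilon$ spans $H^1(T_S(-2L))$.

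We have $u\epsilon|_D=0$ if and only if $u|_D$ lifts to $H^0(T_W(-L)|_D)$. This space has dimension at most $1+h^0(\pi^*\Omega^1_Y|_D)\leq2$, since $\pi^*\Omega^1_Y|_D$ is an extension of a negative line bundle by $\OO_D(-D)$. On the other hand $H^0(L)|_D$ has dimension at least $4$. Three dimensions come from $H^0(A)$, as $A$ is very ample of degree at least $2$ on $\pi(D)$. One more comes from the tautological section.
\end{proof}

\begin{prop}\label{adding}
\begin{itemize}
\item[(i)] For a general pencil $V$ in $|L|$, the kernel of $\mu_V$ is spanned by one tensor, of rank two.
\item[(ii)] Let $B$ be a nonzero sum of elementary classes. Then a general pencil in $|\pi^*(A+B)|$ is standard.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{gauss} and Lemmas \ref{koszul} and \ref{epsilon}, $\ker\mu_V$ is spanned by $\kappa=s\otimes t\epsilon-t\otimes s\epsilon$. Moreover $s\epsilon$ and $t\epsilon$ are independent, even after restriction to a given curve $D$ as in Lemma \ref{epsilon}. This proves (i).

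For (ii) write $\pi^*B=D_1+\dots+D_k$ with such curves $D_j$, and let $\delta$ be the equation of this divisor. The bundle $T_S|_{D_j}$ is an extension of line bundles of degrees $\pm D_j^2$, and $D_j^2\leq2<L\cdot D_j$. Hence $T_S(-L-D_1-\dots-D_{j-1})|_{D_j}$ has no sections. It follows that
$$\delta:M'=H^1(T_S(-L-\pi^*B))\to M$$
is injective. Its image restricts to zero on $D_1$, so $\kappa\notin V\otimes\delta M'$. Thus multiplication $\delta V\otimes M'\to H^1(T_S)$ is injective. The same then holds with $\delta V$ replaced by a general two-dimensional subspace of $H^0(\pi^*(A+B))$, and Theorem \ref{structure} applies.
\end{proof}

\section{The main theorem}

Throughout this section $(S,L,V)$ is general of genus $g$ and index $m$, unless it is one of the special triples used for comparison. By Theorem \ref{structure} the bundle $\TT_V$ has rank $3g-3$ and degree $23-g$.

\begin{prop}\label{high}
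Let $g\geq6$. If $(g,m)$ is $(6,1)$, $(9,2)$ or $(10,3)$, then $r=19$ and $\TT_V^+\cong\OO(2)^{\oplus2}\oplus\OO(1)^{\oplus g+7}$. Otherwise $V$ is standard.
\end{prop}

\begin{proof}
We first realize each $(g,m)$ by a class $\pi^*(A+B)$ as in Section 4, with $B$ a possibly empty sum of elementary classes. Its genus is $(A+B)^2+1$. Its index is the divisibility of $A+B$ in $\mathrm{Pic}(Y)$. Indeed, a root of $\pi^*(A+B)$ is invariant under the covering involution. Since the ramification curve is connected, the root has a linearization which is trivial along that curve, and so it descends.

For $m=1$ write $g-1=d+4k$ with $5\leq d\leq8$, and let $B$ be $k$ times the fibre of a conic bundle on $Y$. If $d\leq7$, then $A+B$ has degree $1$ on a component of a reducible fibre, so it is primitive. If $d=8$, it is primitive provided we take $Y=\FF_1$ for $k$ even and $Y=\FF_0$ for $k$ odd.

For $m\geq2$ write $g-1=m^2e$, and take $A+B=mh$ as follows. If $e=1$, then $m\geq3$ and $h$ is a line in $\PP^2$. If $e=2n$, then $h=(1,n)$ on $\FF_0$. If $e=2n+1\geq3$, then $h$ is the pull-back of a line plus $n$ fibres on $\FF_1$. In each case $B$ is nef.

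When $B\neq0$ we conclude by Proposition \ref{adding}(ii) and the semicontinuity in Lemma \ref{koszul}. Six cases with $B=0$ remain.

Let $m=1$ and $g=7,8,9$. The surjectivity in Proposition \ref{gauss} is an open condition on $(S,L,V)$, so (\ref{res}) is surjective for the general triple. Theorem \ref{values} applied to $2L$ gives $H^1(T_S(-2L))=0$. By Lemma \ref{koszul}, $\mu_V$ is injective.

In the cases $(6,1)$, $(9,2)$, $(10,3)$ one has $a=10$. Proposition \ref{adding}(i) and semicontinuity give $20-r\leq1$, so $r=19$. For the special triple, $\ker\mu_V$ contains no tensor of rank one. This means that $H^0(T_S|_C)=0$ for every member $C$, which is again an open condition. So $\nu$ is injective on every fibre, and $\QQ$ is an ample bundle of rank $9$ and degree $10$. Hence $\QQ\cong\OO(2)\oplus\OO(1)^{\oplus8}$, and (\ref{plus}) splits.
\end{proof}

For $g\leq5$ the sequence (\ref{plus}) need not split, and we use the equations of $S$ instead.

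\begin{prop}\label{low}
Let $m=1$. For $g=2,3,4,5$ the bundle $\TT_V$ is respectively
$$\OO(7)^{\oplus3},\quad\OO(4)^{\oplus2}\oplus\OO(3)^{\oplus4},\quad\OO(3)\oplus\OO(2)^{\oplus8},\quad\OO(2)^{\oplus6}\oplus\OO(1)^{\oplus6}.$$
\end{prop}

\begin{proof}
Put $h(n)=h^0(\TT_V^*(n))$. In view of the rank and degree, it suffices to prove the following: $h(6)=0$ for $g=2$; $h(2)=0$ and $h(3)\leq4$ for $g=3$; $h(1)=0$ for $g=4$; $h(0)=0$ and $h(1)\leq6$ for $g=5$.

The surface is given by a vector $F$ of forms on $\PP^g$, of degrees $(d_j)=(6)$, $(4)$, $(2,3)$ or $(2,2,2)$. For $g=2$ this is the branch sextic. Let $(s:t)$ now denote coordinates on $\PP^1$, and parametrize the hyperplanes of the pencil by $(x,sz,tz)$, where $x$ stands for $g-1$ variables $x_i$. Their linear forms make up the bundle $\HH=\bigoplus_i\OO\,x_i\oplus\OO(1)z$, and
$$F=F_0(x)+G,\qquad G=\sum_{k\geq1}z^kG_k/k.$$
Here $G_k$ is an arbitrary element of $U_k=\bigoplus_j\CC[x]_{d_j-k}$ with coefficients that are forms of degree $k$ in $s,t$.

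First order deformations of a fibre are deformations of its canonical equations, modulo changes of generators and of coordinates. So $\TT_V$ is the quotient of $\bigoplus_j\mathrm{Sym}^{d_j}\HH=\bigoplus_kU_kz^k\otimes\OO(k)$ by the vectors with entries in the ideal of $F$, the multiples of the $\partial F/\partial x_i$, and the vectors $z\,\partial F/\partial z$ and $x_i\,\partial F/\partial z$. A section of $\TT_V^*(n)$ is a collection of linear maps $\varphi_k:U_k\to\CC[s,t]_{n-k}$ killing these relations. This is a linear system whose coefficients depend on $F$.

Replace $G$ by $cG$, divide the relations involving $\partial/\partial z$ by $c$, and let $c\to0$. Let $T_k$ be the quotient of $U_k$ by the ideal of $F_0$ and the multiples of the $\partial F_0/\partial x_i$. By semicontinuity, for \emph{any} choice of $F_0$ and $G$, the number $h(n)$ is at most the dimension of the space of maps $\varphi_k:T_k\to\CC[s,t]_{n-k}$ such that
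\begin{equation}\label{system}
\sum_{k\geq1}\varphi_k(G_k)=0,\qquad\sum_{k\geq1}\varphi_{k-1}(x_iG_k)=0\quad\text{for all }i.
\end{equation}
In the choices below, the $G_k$ not mentioned are zero.

\emph{Genus 2.} Take $F_0=x^6$, $G_3=s^3x^3$, $G_4=t^4x^2$, $G_5=s^2t^3x$ and $G_6=t^6$. For $n=6$ the unknowns are $c_k=\varphi_k(x^{6-k})$, of degree $6-k$, for $2\leq k\leq6$. The system is
$$s^3c_3+t^4c_4+s^2t^3c_5+t^6c_6=0,\qquad s^3c_2+t^4c_3+s^2t^3c_4+t^6c_5=0.$$
Write $c_5=\alpha s+\beta t$ and $c_6=\gamma$. The first equation gives $c_3=-\alpha t^3$ and $c_4=-\beta s^2-\gamma t^2$. The second becomes
$$s^3(c_2-\beta st^3)-\gamma s^2t^5+\alpha st^6+(\beta-\alpha)t^7=0,$$
so all unknowns vanish.

\emph{Genus 3.} In variables $x,y$ take $F_0=x^4+y^4$, $G_1=sx^2y+txy^2$, $G_2=t^2x^2+s^2y^2$ and $G_3=-st^2y$. The unknowns are the values $c_{ij}$ on $x^iy^j$, of degree $n-4+i+j$, for $0\leq i,j\leq2$. The first equation in (\ref{system}) says that
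$$c_{21}=t\lambda-sc_{02}+t^2c_{01},\qquad c_{12}=-s\lambda-tc_{20}$$
for a form $\lambda$ of degree $n-2$. The other two are
$$tc_{22}+s^2c_{12}-st^2c_{11}=0,\qquad sc_{22}+t^2c_{21}-st^2c_{02}=0.$$
They determine $c_{22}$, and eliminating it gives
$$(s^4+t^4)\lambda+s^3t\,c_{20}+s^2t^2c_{11}-2st^3c_{02}+t^5c_{01}=0.$$
For $n=2$ one has $c_{01}=c_{10}=0$, and there is no nonzero solution. For $n=3$ the forms $\lambda,c_{20},c_{11},c_{02},c_{01},c_{10}$ have $10$ coefficients in all, and the left side ranges over all quintics. This leaves $4$ dimensions.

\emph{Genus 4.} Take $F_0=(x_0x_2-x_1^2,\,x_0^3+x_2^3)$, $G_1=(0,\,sx_1^2+tx_0^2)$ and $G_2=(0,\,t^2(x_1+x_2))$. As the conic is smooth, $T_0$ and $T_1$ are spanned by the second components. Substitute $x_i=u^i$. Then $T_1$ has basis $1,u,\dots,u^4$. The space $T_0$ is the space of binary sextics modulo $\mathfrak{gl}_2\cdot(1+u^6)=\langle1,u,u^5,u^6\rangle$. For $n=1$ put $\alpha_j=\varphi_0(u^j)$, a linear form, and $\beta_j=\varphi_1(u^j)$, a constant. So $\alpha_0=\alpha_1=0$, and the system is
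$$s\beta_2+t\beta_0=0,\qquad s\alpha_{i+2}+t\alpha_i+t^2(\beta_{i+1}+\beta_{i+2})=0\quad(i=0,1,2).$$
It gives in turn $\beta_0=\beta_2=0$, $\alpha_2=\beta_1=0$, $\alpha_3=\beta_3=0$ and $\alpha_4=\beta_4=0$.

\emph{Genus 5.} Let $e_0,\dots,e_3$ span $\CC^3$, with $\sum e_i=0$. Let $l_0,\dots,l_3$ be pairwise independent linear forms in $s,t$. Take
$$F_0=\sum x_i^2e_i,\qquad G_1=l_0x_0e_2+l_1x_1e_3+l_2x_2e_1+l_3x_3e_0.$$
Then $T_1=\bigoplus_ix_i\cdot\CC^3/\langle e_i\rangle$ has dimension $8$, and $T_0=\bigoplus_{i<j}x_ix_j\cdot\CC^3/\langle e_i,e_j\rangle$ has dimension $6$. Let $c_{ij}$ be the value of $\varphi_0$ on a suitable generator of the summand $ij$. The last four equations in (\ref{system}) are
$$l_1c_{01}+l_2c_{02}=l_0c_{01}-l_3c_{13}=0,\qquad l_3c_{23}+l_1c_{12}=l_2c_{23}-l_0c_{03}=0.$$
Thus $l_2l_3$ divides $c_{01}$ and $l_0l_1$ divides $c_{23}$, so $\varphi_0=0$ for $n\leq1$. Hence $h(0)=0$. For $n=1$ the equation $\varphi_1(G_1)=0$ imposes two conditions on $T_1^*$, so $h(1)\leq6$.
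\end{proof}

\begin{prop}\label{conics}
If $(g,m)=(5,2)$, then $r=19$ and $\TT_V^+\cong\OO(3)^{\oplus3}\oplus\OO(2)^{\oplus6}$.
\end{prop}

\begin{proof}
Here $S$ is a double plane $w^2=F(x_1,x_2,x_3)$, and $V$ is a pencil of conics $q$. Let $P_k$ be the space of ternary forms of degree $k$, and put
$$\mathcal{P}=\mathrm{coker}\big(q:P_4\otimes\OO(-1)\to P_6\otimes\OO\big),\qquad\mathcal{U}=P_2\otimes\OO(1)\oplus\mathcal{P}.$$
The bundle $\mathcal{U}$ has rank $19$ and degree $21$. Let $\TT'$ be the cokernel of
$$(\mathfrak{gl}_3\oplus\CC)\otimes\OO\to\mathcal{U},\qquad(\theta,c)\mapsto(\theta q,\ \theta F+cF).$$
Varying $q$ and $F$ gives a map $\TT'\to\TT_V$. At a general point it identifies $\TT'$ with the tangent space to the hyperelliptic locus.

We claim that $\mathcal{K}=\ker(\mathcal{U}^*\to\OO^{\oplus10})$ satisfies $h^0(\mathcal{K}(1))=0$ and $h^0(\mathcal{K}(2))\leq6$. Granting this, note that $\mathcal{K}$ has rank at least $9$ and degree at least $-21$. So $\mathcal{K}\cong\OO(-2)^{\oplus6}\oplus\OO(-3)^{\oplus3}$, the map $\mathcal{U}^*\to\OO^{\oplus10}$ is onto, and $\TT'=\mathcal{K}^*$. This ample bundle injects into $\TT_V^+$, which has rank $r-10\leq9$ and degree $21$. Hence $\TT'=\TT_V^+$.

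By semicontinuity it suffices to prove the claim for $F=\sum x_i^6$ and $q=\sum\lambda_ix_i^2$, where $\PP^1=\{\lambda_1+\lambda_2+\lambda_3=0\}$. A section of $\mathcal{K}(n)$ is a pair of maps $\psi:P_2\otimes\OO(1)\to\OO(n)$ and $\varphi:\mathcal{P}\to\OO(n)$ such that $\varphi(F)=0$ and $\lambda_i\psi(x_ix_j)+3\varphi(x_i^5x_j)=0$ for all $i,j$. So $\varphi$ determines $\psi$, and
\begin{equation}\label{fermat}
\varphi(F)=0,\qquad\lambda_i\mid\varphi(x_i^6),\qquad\varphi\big(x_ix_j(\lambda_jx_i^4-\lambda_ix_j^4)\big)=0.
\end{equation}
Put $d_i=\lambda_{i+1}-\lambda_{i+2}$, with indices modulo $3$. Modulo $q$ we can write $x_i^2=y+d_iz$ in the bundle $\HH=\OO y\oplus\OO(1)z$. Then
$$\mathcal{P}=\mathrm{Sym}^3\HH\oplus\bigoplus_{i<j}x_ix_j\,\mathrm{Sym}^2\HH,$$
and (\ref{fermat}) splits accordingly. Let $n\leq2$. On each summand let $c_k$ be the value of $\varphi$ on the monomial containing $z^k$. It has degree $n-k$.

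On $\mathrm{Sym}^3\HH$ we have $\varphi(x_i^6)=c_0+3d_ic_1+3d_i^2c_2$, so $\varphi(F)=0$ gives $c_0=-c_2\sum d_i^2$. Take $n=2$. The divisibility conditions say that $c_1(\lambda)+c_2=0$ at $\lambda=(0,1,-1)$ and at its cyclic permutations. These three vectors sum to zero, so $c_2=0$ and then $c_1=0$. There is thus no solution for $n=2$, hence none for $n=1$.

On $x_1x_2\,\mathrm{Sym}^2\HH$ the condition is
$$(\lambda_2-\lambda_1)c_0+2(\lambda_2d_1-\lambda_1d_2)c_1+(\lambda_2d_1^2-\lambda_1d_2^2)c_2=0.$$
The first two coefficients are coprime, as one sees at $\lambda=(1,1,-2)$. So there is no solution for $n=1$, and a space of dimension $6-4=2$ for $n=2$. The other two summands behave in the same way, which proves the claim.
\end{proof}

\begin{teo}\label{main}
Let $(S,L)$ be general of genus $g\geq2$ and index $m\geq1$, and let $V$ be a general pencil. Then
$$\Psi_f^*T_{\Mg}\cong\TT_V^+\oplus\OO^{\oplus\max(19-2a,0)}\oplus\OO(-1)^{\oplus a+2g-22},$$
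where $a$ is given by Theorem \ref{values} and $\TT_V^+$ is the balanced bundle of rank $g+\min(a,19-a)$ and degree $g+1+a$.
\end{teo}

\begin{proof}
Propositions \ref{high}, \ref{low} and \ref{conics} cover all pairs $(g,m)$. In each case they give $r=\min(2a,19)$ and a balanced $\TT_V^+$. Now apply Theorem \ref{structure}.
\end{proof}

\section{Special pencils and special surfaces}

\begin{prop}\label{allpencils}
Every pencil is standard in the cases of Theorem \ref{totaro}, and also on a general surface of genus $12$. If $\mathrm{Pic}(S)=\mathbb{Z}L$ and $7\leq g\leq10$, some pencil is not standard.
\end{prop}

\begin{proof}
If $M=0$, apply Theorem \ref{structure}. A general surface of genus $12$ is an anticanonical section of a general prime Fano threefold $W$ of genus $12$ \cite{M2,B}. One has $H^0(T_W)=0$ and $H^1(T_W(-S))=H^1(\Omega^2_W)=0$ (see \cite{KPS}), so $H^0(T_W|_S)=0$. If $\xi\in M$ is the class of the normal sequence of $S$, the map $u\mapsto u\xi$ is therefore injective on $H^0(L)$. As $a=1$, every $\mu_V$ is injective.

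For $7\leq g\leq10$, Theorem \ref{values} and semicontinuity give $a\geq3$ and $g+a\geq13$. The tensors of rank at most two in $H^0(L)\otimes M$ form a cone of dimension $2(g+a-1)>20$. So a nonzero one maps to zero in $H^1(T_S)$. It lies in $V\otimes M$ for some two-dimensional $V$. This $V$ is a pencil, since all curves in $|L|$ are integral.
\end{proof}

We now turn to the surfaces left out of Theorem \ref{totaro}. \emph{Until Theorem \ref{every}, assume that $g\geq38$ and that $p:S\to\PP^1$ is an elliptic fibration with fibre $E$ and $d=L\cdot E\leq4$.} Then $d\geq2$, since $L$ is globally generated. Fibres have at most $d$ components, counted with multiplicity. So the singular ones are of type $I_n$, $II$, $III$ or $IV$. Call a fibre \emph{special} if it has type $III$ and $d=2$, or type $IV$ and $d=3$. Put $L'=L+2E$.

\begin{lem}\label{nef}
The class $L-jE$ is nef and big for $j\leq6$, and also for $j=7$ if $d\leq3$.
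\end{lem}

\begin{proof}
As $L^2\geq74$, these classes lie in the positive cone. It suffices to test them on a $(-2)$-curve $\Gamma$ with $k=\Gamma\cdot E>0$. By the Hodge index theorem the Gram determinant of $L,E,\Gamma$ is nonnegative. This reads
$$\frac{L\cdot\Gamma}{k}\geq\frac{L^2}{2d}-\frac{d}{k^2}.$$
The right side exceeds $7$ unless $d=4$ and $k=1$. In that case it exceeds $5$, so $L\cdot\Gamma\geq6$.
\end{proof}

Following Totaro (\cite{To}, Section 6), consider the zero scheme $\Sigma$ of $dp$. It has length $24$ and Koszul resolution
$$0\to\OO_S(-2E)\to T_S\to\OO_S(2E)\to\OO_\Sigma(2E)\to0.$$
The spaces $H^0(\OO_\Sigma(2E-L))$ and $H^0(\OO_\Sigma(L'))$ are dual under the residue pairing (see \cite{GH}, Chapter 5). Twist the resolution by $-L$ and use Lemma \ref{nef}. This gives
\begin{equation}\label{Msigma}
M=\{\xi\in H^0(\OO_\Sigma(2E-L)):\ \xi\text{ annihilates }H^0(S,L')\}.
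\end{equation}
Under this identification, if $\sum u_i\xi_i=0$ in $H^1(T_S)$, then
\begin{equation}\label{relation}
\textstyle\sum u_i\xi_i=\rho|_\Sigma\quad\text{in }H^0(\OO_\Sigma(2E)),\text{ for some }\rho\in H^0(\OO_S(2E))\cong\CC^3.
\end{equation}
Let $\Sigma_F$ be the part of $\Sigma$ supported on a fibre $F$. It is a subscheme of $F$, since the singularities of $F$ are quasi-homogeneous. For special $F$ it is a local Gorenstein scheme of length $d+1$, and we let $\Sigma'_F$ be the subscheme defined by its socle. Thus $\Sigma'_F$ contains every proper subscheme of $\Sigma_F$. For the other fibres put $\Sigma'_F=\Sigma_F$. Let $\Sigma'=\bigcup\Sigma'_F$. The role of the special fibres in the next lemma was found in \cite{To}.

\begin{lem}\label{fibres}
The map $H^0(L|_F)\to H^0(L|_{\Sigma'_F})$ is surjective for every fibre $F$, and bijective if $F$ is special.
\end{lem}

\begin{proof}
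Let $F$ be special. Its components have degree $1$, and $\Sigma'_F$ contains the tangent vector to each of them at the singular point. So the map is injective. Both spaces have dimension $d$.

Let $F$ be singular and not special. The ideal of $\Sigma_F$ in $F$ is the image of $\Omega^1_F\to\omega_F\cong\OO_F$. By duality it suffices to show that $H^0(T_F(-L))=0$. On the normalization of a component $\Theta$, a section of $T_F(-L)$ gives a section of $\OO_{\PP^1}(2-L\cdot\Theta)$ vanishing over the singular points. It is therefore zero for the types $I_n$ and $II$.

For the types $III$ and $IV$ some component has degree at least $2$, and the section vanishes on it. A vector field tangent to a tacnode or to an ordinary triple point has the same eigenvalue along all branches. So on each other component the section has a double zero, and it vanishes there as well.
\end{proof}

For special $F$ it follows that the elements of $H^0(\OO_{\Sigma_F}(2E-L))$ annihilating $H^0(L'|_F)$ are the multiples of a single $\xi_F$. This $\xi_F$ does not annihilate the socle, so it generates $\OO_{\Sigma_F}(2E-L)$. By (\ref{Msigma}) it lies in $M$. Let $M^v\subset M$ be the span of the $\xi_F$.

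\begin{lem}\label{reider}
Every subscheme of $\Sigma'$ of length at most $19$ imposes independent conditions on $|L'|$.
\end{lem}

\begin{proof}
We use Reider's method (see \cite{La}, Sections 3 and 4). Let $\Xi$ be a minimal counterexample, of length $\ell\leq19$. By Serre duality there is a nonsplit extension
$$0\to\OO_S\to\mathcal{E}\to\II_\Xi(L')\to0.$$
The sheaf $\mathcal{E}$ is locally free, for otherwise its double dual would give a smaller counterexample. As $L'^2\geq82>4\ell$, Bogomolov's theorem gives a saturated subsheaf $\OO_S(L'-D)\subset\mathcal{E}$ with $L'-2D$ in the positive cone. It maps nontrivially to $\II_\Xi(L')$, so we may take $D$ effective and containing $\Xi$. Computing $c_2(\mathcal{E})$ gives $\ell\geq D\cdot(L'-D)$.

Since $(L'-2D)\cdot E>0$, we have $2D\cdot E<d$. So either $D$ is vertical, or $d\geq3$ and $D$ is the sum of a section $\Gamma$ and a vertical divisor. Let $D_F$ be the part of $D$ supported on $F$.

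Suppose that $D$ is vertical. Each nonzero $D_F$ contributes $L\cdot D_F-D_F^2\geq\min(d,3)$ to $D\cdot(L'-D)$. Hence $\Xi$ lies on $k$ fibres, where $k\leq9$ if $d=2$ and $k\leq6$ if $d\geq3$. By Lemma \ref{nef}, $H^1(L'-kE)=0$. So $H^0(L')$ surjects onto the sum of the spaces $H^0(L'|_F)$ over these fibres. By Lemma \ref{fibres}, $\Xi$ imposes independent conditions, a contradiction.

Suppose that $D=\Gamma+\sum D_F$. The section $\Gamma$ misses $\Sigma$, and the composite $\OO_S(L'-D)\to L'$ vanishes on $\Gamma$. So there is a nonzero map $\OO_\Gamma(L'-D)\to\OO_\Gamma$. Hence $(L'-D)\cdot\Gamma\leq0$, that is,
$$\textstyle\sum\Gamma\cdot D_F\geq L\cdot\Gamma+4.$$
Write $D_F=nF+D'$, where $D'=\sum m_i\Theta_i$ is effective and some $m_i$ is zero. Put $e=\Gamma\cdot D'$, which is one of the $m_i$. Then $L\cdot D'\geq e$. Also $-D'^2=\sum(m_i-m_{i+1})^2\geq2e$, the components being ordered cyclically. Therefore
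$$L\cdot D_F-D_F^2-2\Gamma\cdot D_F\geq n(d-2)+e\geq\Gamma\cdot D_F.$$
Summing over $F$, and using $L\cdot\Gamma\geq6$, we get the contradiction
\[\ell\geq D\cdot(L'-D)\geq L\cdot\Gamma+4+\textstyle\sum\Gamma\cdot D_F\geq2(L\cdot\Gamma+4)\geq20.\qedhere\]
\end{proof}

\begin{lem}\label{horizontal}
If $\xi\in M\setminus M^v$, then $a\leq5$ and the subspace $H^0(L)\xi\subset H^1(T_S)$ has dimension at least $12$.
\end{lem}

\begin{proof}
Let $\Xi\subset\Sigma$ be defined by the annihilator ideal of $\xi$. A section of $L'|_F$ vanishing on $\Xi\cap\Sigma'_F$ vanishes on $\Xi\cap\Sigma_F$. Indeed, either these schemes coincide, or $F$ is special and $\Xi\supset\Sigma_F$, in which case the section is zero by Lemma \ref{fibres}.

Suppose that $\Xi\cap\Sigma'$ imposes independent conditions on $|L'|$. Given a section of $L'|_F$, we can then find a global section of $L'$ which agrees with it on $\Xi\cap\Sigma_F$ and vanishes on the rest of $\Xi$. So the component of $\xi$ on each $F$ annihilates $H^0(L'|_F)$, and $\xi\in M^v$. This is excluded.

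By Lemma \ref{reider}, $\Xi\cap\Sigma'$ therefore has length at least $20$ and imposes at least $19$ conditions. Now (\ref{Msigma}) gives $a\leq24-19=5$.

Choose a coordinate $\tau$ on the base with a smooth fibre at infinity, and use this fibre to trivialize $\OO_\Sigma(E)$. Put $U_j=H^0(L+jE)\xi\subset H^0(\OO_\Sigma)$. We have just seen that $\dim U_2\geq19$. For $j\geq-5$, Lemma \ref{nef} and the base point free pencil trick give $U_{j+1}=U_j+\tau U_j$. So $\tau$ maps $U_j/U_{j-1}$ onto $U_{j+1}/U_j$, and the eight numbers $\dim U_j/U_{j-1}$, for $-5\leq j\leq2$, are nonincreasing. Hence $\dim U_0\geq\frac34\dim U_2>14$. By (\ref{relation}), at most three dimensions are lost in passing to $H^1(T_S)$.
\end{proof}

\begin{teo}\label{every}
Let $(S,L)$ be any polarized K3 surface of genus $g\geq38$. Then a general pencil is standard, unless $S$ has an elliptic pencil $|E|$ with $L\cdot E=2$ and eight fibres of type $III$.
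\end{teo}

\begin{proof}
By Theorems \ref{totaro} and \ref{structure} we may assume that there is an elliptic pencil with $d\leq4$. Let $V=\langle s,t\rangle$ be general, and suppose that $s\xi+t\eta=0$ in $H^1(T_S)$.

For $u\in H^0(L)$, the maps $(\xi',\eta')\mapsto(s+cu)\xi'+t\eta'$ have constant rank for $c$ near $0$. So their derivative at $c=0$ sends the kernel into the image, and $u\xi\in VM$. Thus $\dim H^0(L)\xi\leq2a$. By Lemma \ref{horizontal} this forces $\xi\in M^v$, and likewise $\eta\in M^v$.

The relation (\ref{relation}) now takes the form $\sum u_F\xi_F=\rho|_\Sigma$, where $u_F\in V$ and $F$ runs over the special fibres. We must show that all $u_F$ vanish. Since $H^0(L)\to H^0(L|_F)$ is onto, $V$ restricts to a general two-dimensional subspace of $H^0(L|_F)$. By Lemma \ref{fibres}, multiplication by the generator $\xi_F$ is injective on $H^0(L|_F)$.

If $d=4$ there are no special fibres. If $d=3$, then $V\xi_F$ is a general plane in a space of dimension $3$, while $\rho|_{\Sigma_F}$ lies on a line independent of $V$. So $u_F\xi_F=0$, and $u_F=0$.

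Let $d=2$. If $\rho=0$ we are done. Otherwise, $\rho$ vanishes on every singular fibre which is not special, so there are at most two of these. They have type $I_1$, $I_2$ or $II$, hence Euler number at most $2$. The Euler numbers sum to $24$, so at least seven fibres have type $III$. In a Weierstrass equation of the Jacobian fibration, the coefficient $g_3$ has degree $12$ and vanishes doubly at each of them. So $g_3=0$ and the discriminant is a cube. Every Euler number is then divisible by $3$, and the singular fibres are eight fibres of type $III$.
\end{proof}

\begin{es}\label{exception}
Let $S$ be the double cover $w^2=\alpha u^4+\beta v^4$ of $\PP^1\times\PP^1$. Here $\alpha,\beta$ are quartic forms on the first factor, $\alpha\beta$ has eight distinct roots, and $(u:v)$ are coordinates on the second factor. Let $L$ be the pull-back of $\OO(n,1)$, with $n\geq19$. The first projection has $d=2$ and eight special fibres, and $L$ is primitive of genus $2n+1$. We show that \emph{no} pencil is standard.

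Over a root of $\beta$, in the chart $v=1$, one has $\OO_{\Sigma_F}=\CC[u]/(u^3)$ and $H^0(L|_F)=\langle1,u\rangle$. The generator $\xi_F$ is an eigenvector of the automorphism $u\mapsto\sqrt{-1}\,u$, so it is a nonzero constant. The same holds over the roots of $\alpha$. Hence, for general $V$, every $\rho\in H^0(\OO_S(2E))$ restricts on $\Sigma$ to a sum $\sum u_F\xi_F$ with $u_F\in V$.

This gives a subspace of dimension $3$ of $V\otimes M$ which maps to zero in $H^1(\II_\Sigma(2E))$. The kernel of $H^1(T_S)\to H^1(\II_\Sigma(2E))$ has dimension at most $h^1(\OO_S(-2E))=1$. So $\dim\ker\mu_V\geq2$ for general $V$, and therefore for all $V$. On the other hand $H^1(T_S(-2L))=0$. This follows from \cite{To}, Theorem 6.1, which gives the vanishing for an ample class of degree $4$ on $E$ and square at least $194$.
\end{es}

\section{Geometric interpretation of Theorem \ref{main}}

For distinct points $p_1,\dots,p_n\in\PP^1$, the space $H^0(\TT_V(-n))$ consists of the first order deformations of $\Psi_f$ that fix the fibres over the $p_i$. For a standard pencil and $n=2$ it has dimension one, and it comes from the automorphisms of $\PP^1$. So two members determine the surface and the pencil to first order. By Theorem \ref{main}, this holds for a general pencil on a general surface outside the eight cases listed in the introduction, and it fails in those cases.

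In low genus the theorem tells how many fibres can be prescribed.

\begin{cor}
Let $g=2,3,4,5,6$, and put $n_g=8,4,3,2,2$ respectively. Fix distinct points $p_1,\dots,p_n\in\PP^1$ and general curves $C_1,\dots,C_n$ of genus $g$. There is a pencil on a primitively polarized K3 surface, parametrized by $\PP^1$, with member $C_i$ over $p_i$ for all $i$, if and only if $n\leq n_g$.
\end{cor}

\begin{proof}
Parametrized pencils form an irreducible family. Let $f$ be a general one. Since $H^1(\TT_V)=0$, the space of maps $\PP^1\to\Mg$ is smooth at $\Psi_f$. Nearby maps again come from pencils on primitively polarized K3 surfaces, because the $2g-2$ exceptional sections of $X$ persist under deformation and can be contracted.

By generic smoothness, evaluation at $p_1,\dots,p_n$ is therefore dominant if and only if $H^0(\TT_V)\to\bigoplus_i\TT_V|_{p_i}$ is onto. This means $H^1(\TT_V(-n))=0$. By Theorem \ref{main}, the smallest summand of $\TT_V$ has degree $n_g-1$.
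\end{proof}

\begin{thebibliography}{CLM}
\bibitem[B]{B} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004, 175--184.
\bibitem[Be]{Be} L. Benzo, \emph{Rational curves on $\overline{M}_g$ and K3 surfaces}, arXiv:1208.3317.
\bibitem[CD]{CD} C. Ciliberto, T. Dedieu, \emph{K3 curves with index $k>1$}, arXiv:2012.10642.
\bibitem[CLM]{CLM} C. Ciliberto, A. F. Lopez, R. Miranda, \emph{Classification of varieties with canonical curve section via Gaussian maps on canonical curves}, Amer. J. Math. 120 (1998), 1--21.
\bibitem[CU]{CU} F. Cukierman, D. Ulmer, \emph{Curves of genus ten on K3 surfaces}, Compositio Math. 89 (1993), 81--90.
\bibitem[DH]{DH} Y. Dutta, D. Huybrechts, \emph{Maximal variation of curves on K3 surfaces}, arXiv:2105.04787.
\bibitem[FG]{FG} D. Faro, F. Gounelas, \emph{Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces}, arXiv:2609.29501.
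\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.
\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge Univ. Press, 2016.
\bibitem[Kn]{Kn} A. L. Knutsen, \emph{Global sections of twisted normal bundles of K3 surfaces and their hyperplane sections}, arXiv:1811.09805.
\bibitem[KPS]{KPS} A. Kuznetsov, Yu. Prokhorov, C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018), 109--185.
\bibitem[La]{La} R. Lazarsfeld, \emph{Lectures on linear series}, arXiv:alg-geom/9408011.
\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, in: Lecture Notes in Math. 1016, Springer, 1983, 334--353.
\bibitem[M1]{M1} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\leq10$}, in: Algebraic Geometry and Commutative Algebra I, Kinokuniya, 1988, 357--377.
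\bibitem[M2]{M2} S. Mukai, \emph{Fano 3-folds}, in: London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 255--263.
\bibitem[To]{To} B. Totaro, \emph{Bott vanishing for algebraic surfaces}, arXiv:1812.10516.
\end{thebibliography}

\end{document}
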